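# Height fluctuations of lozenge tilings on non-orientable surfaces with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a compact flat surface with boundary, not a disc, and not necessarily orientable. We consider uniformly random lozenge tilings of Temperleyan approximations of $\Sigma$. We prove that, as the mesh tends to zero, the homology class of the tiling becomes a discrete Gaussian vector with explicit, conformally invariant parameters. Within each class, the height fluctuations converge to the Gaussian field with covariance $\frac1\pi(\mathcal G(p,q)-\mathcal G(p,\sigma q))$, where $\mathcal G$ is the Dirichlet Green function of the orientation cover of $\Sigma$ and $\sigma$ exchanges the two sheets.

## 1. Introduction

The scaling limit of the height fluctuations of a random tiling was first determined by Kenyon [14][15], for domino tilings of planar regions whose boundary has the form that arises from Temperley's bijection. The limit is conformally invariant, and for a simply connected region it is the Gaussian free field. There are three natural ways to go further: $(i)$ allow holes and handles; $(ii)$ allow boundaries that force frozen regions; $(iii)$ give up orientability.

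In the first case a discrete Gaussian component appears next to the free field. It was identified on the torus by Boutillier and de Tilière [6] and Dubédat [10], for planar regions with holes by Nicoletti [20], and for certain cylinders by Chelkak and Deiman [7]. For general Riemann surfaces, Berestycki, Laslier and Ray [3] proved that the limit exists, and Basok [1] identified it (see also [2]). The second case is the subject of the conjecture of Kenyon and Okounkov [17]; for polygons, see Huang [13].

Much less is known in the third case. Pfaffian formulas for the partition function were given by Tesler [21] and Cimasoni [8], and the partition functions of periodic Möbius strips and Klein bottles were analyzed in [19][9]. The only work on fluctuations that we know of is the monograph of Borot, Gorin and Guionnet [5, Section 11.4]. They state a non-orientable version of the Kenyon–Okounkov conjecture, and establish it for regions obtained by gluing trapezoids along a common line. Their method rests on the explicit law of the lozenges on that line. The counterpart of Kenyon's theorem, in which the region has a general shape, appears to be unknown even for the Möbius strip.

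In this paper we prove that counterpart for lozenge tilings of surfaces with any number of crosscaps, handles and boundary components. We determine both the Gaussian and the discrete part of the limit. In electrostatic terms, the covariance is the potential of a charge together with an opposite image charge on the other sheet of the orientation cover. Our regions, like Kenyon's, have no frozen parts, and we make no claim about the conjecture of [5] for regions that do.

## 2. Set-up and results

Let $\mathcal T$ be a compact surface glued from equilateral triangles of side one, with the sides directed so that the boundary of each triangle is a directed cycle. Every compact surface has such a structure: in a barycentric subdivision, direct the sides from vertex to midpoint to center to vertex. Cut each triangle into $N^2$ triangles of side $\delta=1/N$, called *cells*, and direct each new side like the old side parallel to it.

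Let $\Sigma\subset\mathcal T$ be a compact connected subsurface with nonempty, piecewise smooth boundary, such that $H_1(\Sigma;\mathbb Z)\cong\mathbb Z^g$ with $g\ge1$. We assume that each component of $\partial\Sigma$ contains an open segment of a side of $\mathcal T$. Let $I$ be the union of finitely many such segments, at least one on each component, and fix distinct points $p_1,\dots,p_{g-1}\in I$.

We approximate $\Sigma$ by subsurfaces $\Sigma_N\subset\Sigma$ made of cells. We require that the inclusion be a homotopy equivalence, and that every compact subset of $(\operatorname{int}\Sigma)\cup I$ lie in $\Sigma_N$ for large $N$. If $\Sigma$ is a union of triangles of $\mathcal T$, one can take $\Sigma_N=\Sigma$.

Put a black vertex at every corner and at the center of every cell of $\Sigma_N$. Put a white vertex on every side, at distance $\delta/3$ from its tail, and join it to that tail and to the centers of the adjacent cells. Away from the corners of $\mathcal T$ this is the regular hexagonal lattice. Delete all vertices on $\partial\Sigma_N$. By Euler's formula the white vertices now outnumber the black ones by $g-1$. So we also delete white vertices $w_1,\dots,w_{g-1}$, where $w_j$ lies on an interior side whose tail is on $I$ and tends to $p_j$.

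The resulting graph $G_N$ is Temperleyan in the sense of [18]. Its perfect matchings are the lozenge tilings of a region with zigzag boundary and $g-1$ unit dents. We direct the edges from white to black, and associate with a matching $M$ the *current*
$$
J_M(\alpha)=\sum_{e\in M}\alpha(e),\qquad \alpha(e):=\int_e\alpha ,
$$
where $\alpha$ is a $1$-form on $\Sigma$. The difference of two matchings is a cycle. Hence $M$ has a *class* $[M]\in H_1(\Sigma;\mathbb Z)$, defined up to a common choice of origin.

The limit is described on the *double* $X$ of $\Sigma$. This is the orientation cover, with the two preimages of each boundary point identified. It is a compact Riemann surface of genus $g$, with an anticonformal involution $\sigma$ such that $X/\sigma=\Sigma$. Let $X^\circ$ be the preimage of $(\operatorname{int}\Sigma)\cup I$, with the corners of $\mathcal T$ removed. It is flat and connected, and its complement consists of finitely many disjoint points and closed arcs. We write $D=p_1+\dots+p_{g-1}$, both for the divisor and for the set.

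The map $H_1(X;\mathbb Z)\to H_1(\Sigma;\mathbb Z)$ is onto. Its kernel consists of the classes reversed by $\sigma$, so it is Lagrangian. Choose a symplectic basis $A_j,B_j$ in which the $A_j$ span this kernel. The images of the $B_j$ identify $H_1(\Sigma;\mathbb Z)$ with $\mathbb Z^g$.

Let $\omega_1,\dots,\omega_g$ be the holomorphic differentials dual to the $A_j$. Let $\Omega$ be the period matrix, $\theta$ the Riemann theta function, and $\Delta$ Riemann's divisor class of degree $g-1$ (see [12]). Fix a vector $\zeta\in\mathbb C^g$ representing the Abel image of $D-\Delta$. Let $\nu$ be the random vector with
$$
\mathbb P(\nu=n)\ \propto\ \exp\big(-\pi\, n\cdot(\operatorname{Im}\Omega)n-2\pi\, n\cdot\operatorname{Im}\zeta\big),\qquad n\in\mathbb Z^g. \tag{2.1}
$$

Our space $\mathcal A$ of test forms consists of the smooth complex $1$-forms $\alpha$ on $X$ that have compact support in $X^\circ\setminus D$ and satisfy $\sigma^*\alpha=\alpha$. Such forms descend to $\Sigma$. If $\alpha=du+*dv+\eta$ is the Hodge decomposition on $X$, with $\eta$ harmonic, we set
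$$
\alpha^{\mathrm c}=*dv,\qquad
Q(\alpha,\beta)=\frac1{2\pi}\int_X\alpha^{\mathrm c}\wedge*\beta^{\mathrm c},\qquad
\hat\alpha=\Big(\int_X\omega_j\wedge\alpha\Big)_{1\le j\le g}. \tag{2.2}
$$
A closed invariant form has vanishing $A$-periods. By the bilinear relations, $\hat\alpha$ is therefore the vector of $B$-periods of $\eta$. In particular it is real when $\alpha$ is real.

**Theorem 1.** *For large $N$ the graph $G_N$ has perfect matchings. Let $M$ be a uniformly random one. The origin for the classes can be chosen, for each $N$, so that for every real $\alpha\in\mathcal A$*
$$
\big([M],\ J_M(\alpha)-\mathbb EJ_M(\alpha)\big)\longrightarrow\big(\nu,\ \Gamma+(\nu-\mathbb E\nu)\cdot\hat\alpha\big),\qquad N\to\infty, \tag{2.3}
$$
*in distribution and with all moments. Here $\Gamma$ is a centered normal variable of variance $Q(\alpha,\alpha)$, independent of $\nu$. Conditionally on $[M]=n$, for any fixed $n$, the variable $J_M(\alpha)$ minus its conditional mean converges to $\Gamma$ in the same sense.*

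*Remark 1.* By linearity in $\alpha$, the convergence holds jointly for any finite set of test forms. The law of the limit depends only on the conformal type of $(\Sigma;p_1,\dots,p_{g-1})$. The theorem includes orientable surfaces, and for planar $\Sigma$ it is a lozenge analogue of the results of [20].

A height function exists only on the orientation cover $\widetilde\Sigma$ of $\operatorname{int}\Sigma$. Fix a matching $M'$ of class $n$. If $[M]=n$, the lift of $M-M'$ is the boundary of a unique integer $2$-chain on $\widetilde\Sigma$ that vanishes near the boundary. As $\widetilde\Sigma$ is oriented, this chain is a function $h_M$, and $h_M\circ\sigma=-h_M$. Let $\mathcal G(p,q)\sim-\frac1{2\pi}\log|p-q|$ be the Dirichlet Green function of $\widetilde\Sigma$, and let $dA$ denote area.

**Theorem 2.** *Fix $n$, and let $M$ be uniform among the matchings of class $n$. Let $f$ be a smooth real function with compact support in $\widetilde\Sigma\cap X^\circ$. Then $\int(h_M-\mathbb Eh_M)f\,dA$ converges, in distribution and with all moments, to a centered normal variable of variance*
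$$
\frac1\pi\iint\big(\mathcal G(p,q)-\mathcal G(p,\sigma q)\big)f(p)f(q)\,dA(p)\,dA(q). \tag{2.4}
$$

For a Möbius strip there are no dents, and (2.1) becomes elementary.

**Corollary 3.** *Suppose that $\Sigma$ is conformally equivalent to an $\ell\times1$ rectangle whose sides of length $1$ are glued with a twist. Then, for a suitable origin,*
$$
\lim_{N\to\infty}\mathbb P([M]=n)=\frac{e^{-\pi\ell(n+1/2)^2/2}}{\sum_{m\in\mathbb Z}e^{-\pi\ell(m+1/2)^2/2}} .
$$

We deduce these results from the asymptotics of a signed enumeration of the matchings, Theorem 4. Its proof occupies Sections 4 and 5, and uses two compactness lemmas from Section 6. There we also show that the signs depend only on the class, which allows us to remove them in Section 7.

The use of families of twisted Kasteleyn determinants goes back to [10] and [1]. Theta functions on the double, and the holomorphy of the higher connected correlations, are used for orientable surfaces in [20], [7] and [2], following [4].

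## 3. An asymptotic formula for a signed enumeration

Let $X_N$ be the double of $\Sigma_N$. It is a closed oriented surface made of cells, with an involution that we again call $\sigma$. For large $N$, any given compact subset of $X^\circ$ is also a subset of $X_N$. Let $H_N$ be the graph on $X_N$ built by the rule of Section 2, with nothing deleted. All its faces are hexagons.

For $\alpha\in\mathcal A$ and a function $F$ on the black vertices of $H_N$, put
$$
(L_\alpha F)(w)=\sum_{b\sim w}e^{\alpha(wb)}F(b).
$$
The operator $L_\alpha$ commutes with $\sigma$. It therefore preserves *odd* functions, meaning those with $F\circ\sigma=-F$. Odd functions vanish on $\partial\Sigma_N$.

Choose one of the two lifts of each vertex of $G_N$. An odd $F$ is determined by its values at the chosen black lifts. Let $K_\alpha$ be the square matrix that maps these values to the values of $L_\alpha F$ at the chosen white lifts. Its entry for an edge $e$ is $s(e)e^{\alpha(e)}$, where $s(e)=1$ if a lift of $e$ joins the chosen lifts of its ends, and $s(e)=-1$ otherwise. Thus
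$$
\det K_\alpha=\sum_M\varepsilon(M)\,e^{J_M(\alpha)}, \tag{3.1}
$$
with signs $\varepsilon(M)=\pm1$ that do not depend on $\alpha$.

Every vector of $\mathbb C^g$ equals $\hat a$ for some closed $a\in\mathcal A$. Indeed, take a closed form with these $B$-periods and zero $A$-periods. The complement of $X^\circ\setminus D$ lies in a union of disjoint discs, so we can make the form vanish near it by subtracting an exact form. Then we average over $\sigma$.

Fix a space $\mathcal E\subset\mathcal A$ of closed forms which $a\mapsto\hat a$ maps isomorphically onto $\mathbb C^g$. Put
$$
\Theta(t)=\theta\Big(\zeta+\frac t{2\pi i}\Big)=\sum_{n\in\mathbb Z^g}\theta_n\,e^{n\cdot t},\qquad \theta_n=e^{\pi i\,n\cdot\Omega n+2\pi i\,n\cdot\zeta}, \tag{3.2}
$$
and $\mathcal E'=\{a\in\mathcal E:\Theta(\hat a)\ne0\}$. The set $\mathcal E'$ is open, dense and connected.

**Theorem 4.** *On any compact subset of $\mathcal E'$, the matrices $K_a$ are invertible for large $N$. For $k\ge2$ and $\alpha_1,\dots,\alpha_k\in\mathcal A$, let*
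$$
\Lambda_k(a;\alpha_1,\dots,\alpha_k)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\log\det K_{a+t_1\alpha_1+\dots+t_k\alpha_k}\Big|_{t=0}.
$$
*Then, locally uniformly in $a\in\mathcal E'$,*
$$
\lim_{N\to\infty}\Lambda_k=\partial_{\hat\alpha_1}\cdots\partial_{\hat\alpha_k}\log\Theta(\hat a)+\begin{cases}Q(\alpha_1,\alpha_2),&k=2,\\0,&k\ge3.\end{cases} \tag{3.3}
$$

## 4. The inverse Kasteleyn matrix and the Szegő kernel

In this section we find the asymptotics of $K_a^{-1}$ (Lemma 6). We begin with the continuous object that describes it.

For $a\in\mathcal E$, call a function $\varphi$ on $X$ *$a$-meromorphic* if $e^\lambda\varphi$ is meromorphic for each local primitive $\lambda$ of $a$. We define *$a$-holomorphic* in the same way. If $\varphi\sim d/(z-q)$ near $q$, we regard the residue $d$ as a tangent vector at $q$. Let $B(p,q)\sim(p-q)^{-2}$ be the fundamental bidifferential with vanishing $A$-periods. Differentials are identified with their coefficients in local coordinates.

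**Theorem 5** (Riemann; Fay [12]). *Let $a\in\mathcal E'$.*

1. *The only $a$-meromorphic function with poles bounded by $D$ is zero.*
2. *For $q\notin D$ and a tangent vector $d$ at $q$, exactly one $a$-meromorphic function $p\mapsto S_a(p,q)d$ has poles bounded by $D+q$ and residue $d$ at $q$. Away from $D$, the kernel $S_a$ is smooth for $p\neq q$, and $S_a(p,q)=(p-q)^{-1}+O(1)$.*
3. *For distinct $p,r\notin D$, the form $S_a(p,q)S_a(q,r)\,dq$ is meromorphic on $X$. Its only poles are simple ones at $p$ and $r$, with residues $-S_a(p,r)$ and $S_a(p,r)$.*
4. *We have*
$$
-S_a(p,q)S_a(q,p)=B(p,q)+\sum_{j,l}(\partial_j\partial_l\log\theta)\Big(\zeta+\frac{\hat a}{2\pi i}\Big)\,\omega_j(p)\,\omega_l(q). \tag{4.1}
$$

Here is the translation from [12]. The $a$-meromorphic functions with poles bounded by $D$ are the holomorphic sections of a line bundle $\mathcal L$ of degree $g-1$. Multiplication by $\exp\int a$ turns them into meromorphic functions with multipliers $1$ along $A_j$ and $e^{\hat a_j}$ along $B_j$. By Abel's theorem, $\mathcal L-\Delta$ is therefore the point $\zeta+\hat a/2\pi i$ of the Jacobian, and (1) is Riemann's vanishing theorem. The kernel $S_a$ is the Szegő kernel of $\mathcal L$. It is a section of $\mathcal L$ in $p$ and an $\mathcal L^{-1}$-valued differential in $q$, with its only pole on the diagonal. This gives (2) and (3), while (4) is [12, Corollary 2.12].

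We turn to the lattice. Put $\rho=e^{2\pi i/3}$ and $\gamma=\sqrt3/2\pi$. For a black vertex $b$ of $H_N$, let $c(b)$ be $0$, $1$ or $2$ according as $b$ is a corner, the center of a clockwise cell, or the center of a counterclockwise cell. Then $c(\sigma b)\equiv-c(b)\pmod 3$.

For a white vertex $w$, let $d_w$ be the vector from $w$ to the tail of its side. In a flat coordinate the neighbors of $w$ are the points $w+\rho^jd_w$, and $c(w+\rho^jd_w)=j$. On the infinite hexagonal lattice, $L_0$ has a two-sided inverse $C$ satisfying
$$
C(b,w)=\gamma\Big(\rho^{c(b)}\frac{d_w}{b-w}+\rho^{-c(b)}\frac{\bar d_w}{\bar b-\bar w}\Big)+O\Big(\frac{\delta^2}{|b-w|^2}\Big). \tag{4.2}
$$
This is [16, Theorem 4.3], written in the gauge in which all edge weights equal $1$.

When $K_a$ is invertible, we extend $K_a^{-1}$ to a kernel $R_a(b,w)$ on $H_N$ that is odd in each variable. Thus $R_a(\cdot,w)$ is the odd function for which $L_aR_a(\cdot,w)=\mathbf 1_w-\mathbf 1_{\sigma w}$ holds at all white vertices except the lifts of the $w_j$. We write $r(b,w)$ for the distance from $b$ to $\{w,\sigma w\}$.

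**Lemma 6.** *Let $a$ range over a compact subset of $\mathcal E'$, and $b,w$ over a compact subset of $X^\circ\setminus D$. For large $N$ the matrix $K_a$ is invertible, and*
$$
R_a(b,w)=O\big(\delta/r(b,w)\big). \tag{4.3}
$$
*Put $T(b,w)=\gamma\rho^{c(b)}S_a(b,w)d_w$. If $r(b,w)$ is bounded away from zero, then, uniformly,*
$$
R_a(b,w)=T(b,w)-T(\sigma b,w)-T(b,\sigma w)+T(\sigma b,\sigma w)+o(\delta). \tag{4.4}
$$

*Proof.* It suffices to consider sequences $a_N\to a\in\mathcal E'$ and $w\to q\in X^\circ\setminus D$, and we may pass to subsequences freely. Denote the chosen lift of $w_j$ by $w_j$ as well. We may assume that $d_w/\delta\to d$ and $d_{w_j}/\delta\to d_j$. The side carrying $w_j$ is not parallel to $I$, so
$$
d_j\ne\sigma d_j. \tag{4.5}
$$
We write $F_N\rightsquigarrow\varphi$ if $F_N=\rho^c\varphi-\rho^{-c}\varphi\circ\sigma+o(1)$ locally uniformly.

Let $v$ be one of $w,w_1,\dots,w_{g-1}$. Take a small flat disc about its limit, a primitive $\lambda$ of $a_N$ on this disc, and a smooth cutoff $\chi$ supported in the disc and equal to $1$ near the center. Put
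$$
U_v(b)=\delta^{-1}\chi(b)\,e^{\lambda(v)-\lambda(b)}C(b,v),\qquad V_v=U_v-U_v\circ\sigma .
$$
Since $C(\cdot,v)=O(\delta)$ where $\chi$ is not locally constant,
$$
L_{a_N}V_v=\delta^{-1}(\mathbf 1_v-\mathbf 1_{\sigma v})+O(\delta),
$$
with the error supported in the disc and its mirror image. By (4.2), $V_v\rightsquigarrow\varphi_v$ away from the limits of $v$ and $\sigma v$, where $\varphi_v$ is smooth apart from simple $a$-meromorphic poles. The function $\varphi_w$ has residues $\gamma d$ at $q$ and $-\gamma\,\sigma d$ at $\sigma q$; these are added if $q=\sigma q$. The function $\varphi_{w_j}$ has residue $\gamma(d_j-\sigma d_j)$ at $p_j$.

Fix a connected open set $U$, relatively compact in $X^\circ$, that contains these discs, their mirror images, and the supports of the forms in $\mathcal E$. Consider a pair $(F,s)$, with $F$ odd and $s\in\mathbb C$, such that
$$
L_{a_N}F=s\,\delta^{-1}(\mathbf 1_w-\mathbf 1_{\sigma w})\quad\text{except at the lifts of the }w_j. \tag{4.6}
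$$
Put $s_j=\delta\,(L_{a_N}F)(w_j)$ and write
$$
F=sV_w+\sum_js_jV_{w_j}+F',\qquad
\|(F,s)\|=|s|+\sum_j|s_j|+\Big(\delta^2\sum_{b\in U}|F'(b)|^2\Big)^{1/2}.
$$
Then $L_{a_N}F'$ is supported in $U$ and is $O(\delta\|(F,s)\|)$. If $\|(F,s)\|=0$, then $F$ vanishes on $U$ and $L_0F=0$, so $F=0$ by (6.2) below. Hence $\|\cdot\|$ is a norm on the solutions of (4.6).

Take solutions of bounded norm. By Lemma 8, along a subsequence $s$ and the $s_j$ converge, and $F'\rightsquigarrow\varphi'$ on $X^\circ$ with $\varphi'$ in the Sobolev space $H^1(X)$. Keep the letters $s,s_j$ for the limits, and put
$$
\varphi=s\varphi_w+\sum_js_j\varphi_{w_j}+\varphi'.
$$
By Lemma 7, $\varphi$ is $a$-holomorphic on $X^\circ$ away from $q$, $\sigma q$ and $D$. By Weyl's lemma, an $H^1$ function that is $a$-holomorphic off a closed set of measure zero is $a$-holomorphic everywhere. We apply this near $X\setminus X^\circ$, and near the poles after subtracting the polar parts. It follows that $\varphi$ is $a$-meromorphic on $X$, with the same polar parts as $s\varphi_w+\sum s_j\varphi_{w_j}$.

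Suppose now that the norms equal $1$ and that $s\to0$. Then $\varphi=0$ by Theorem 5(1). By (4.5) all $s_j$ tend to $0$, and so $\varphi'=0$. Thus the norms tend to $0$, a contradiction. We conclude that $\|(F,s)\|=O(|s|)$ for large $N$.

With $s=0$, this shows that $K_{a_N}$ is invertible. With $s=1$ and $F=\delta^{-1}R_{a_N}(\cdot,w)$, it shows that the $s_j$ are bounded and that $F'$ is locally bounded, which together with (4.2) gives (4.3). Finally, Theorem 5 identifies the limit as
$$
\varphi=\gamma\big(S_a(\cdot,q)\,d-S_a(\cdot,\sigma q)\,\sigma d\big),
$$
and $F\rightsquigarrow\varphi$ is (4.4). $\square$

## 5. Proof of Theorem 4

Invertibility is part of Lemma 6. The proof of (3.3) has four steps. In Step 1 we express $\Lambda_k$ through traces, and in Step 2 we turn the traces into integrals. Step 3 treats $k=2$, where gauge invariance is needed to control the diagonal. Step 4 reduces the case $k\ge3$ to $k=2$. All estimates are uniform for $a$ in a compact subset of $\mathcal E'$. In a flat coordinate we write $\alpha=\alpha'dz+\alpha''d\bar z$.

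**Step 1.** *Reduction to traces.* For $P\subset\{1,\dots,k\}$, let $K^P$ be the derivative of the matrix with respect to the $t_i$, $i\in P$, at $t=0$. Differentiating $\log\det$, we get
$$
\Lambda_k=\sum(-1)^{m-1}\operatorname{tr}\big(K^{P_1}K_a^{-1}\cdots K^{P_m}K_a^{-1}\big),
$$
where the sum runs over all partitions of $\{1,\dots,k\}$ into cyclically ordered blocks $P_1,\dots,P_m$. Each edge of $G_N$ has two lifts and $R_a$ is odd, so the trace equals
$$
2^{-m}\sum_{e_1,\dots,e_m}\ \prod_{l=1}^m\Big(e^{a(e_l)}R_a(b_l,w_{l+1})\prod_{i\in P_l}\alpha_i(e_l)\Big). \tag{5.1}
$$
In this formula $e_l=w_lb_l$ runs over the edges of $H_N$, and indices are taken modulo $m$.

We have $\alpha_i(e)=O(\delta)$ and $e^{a(e)}=1+O(\delta)$. A cyclic product of $m\ge3$ reciprocal distances is locally integrable in $(\mathbb R^2)^m$. Hence, by (4.3), the expression (5.1) is $O(\delta^{k-m})$ for $m\ge3$, and it is $O(\delta^{k-2}\log N)$ for $m\le2$.

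For $k\ge3$, only the terms with $m=k$ survive. In them, the tuples with two consecutive edges at distance less than $\epsilon$ in $\Sigma$ contribute an amount that tends to zero as $N\to\infty$ and then $\epsilon\to0$.

**Step 2.** *From sums to integrals.* Let $m=k$, and insert (4.4) for the remaining tuples. The edge $e_l$ enters one factor $R_a$ through $b_l$ and one through $w_l$. In the expansion, $\sigma$ is applied to neither of these two vertices, to both, or to exactly one.

A fundamental domain of the lattice has area $\frac{\sqrt3}2\delta^2$. It contains three white vertices, whose vectors $d_w$ have length $\delta/3$ and differ by powers of $\rho$. For the edge $e$ from $w$ to $b=w+\rho^jd_w$ we have $c(b)=j$ and
$$
\alpha(e)=\alpha'\rho^jd_w+\alpha''\rho^{-j}\bar d_w+O(\delta^2).
$$
Summing over the nine edges at these three vertices gives
$$
\sum_e\alpha(e)\rho^{c(b)}d_w=\delta^2\alpha''+O(\delta^3),\qquad
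\sum_e\alpha(e)\rho^{-c(b)}d_w=O(\delta^3). \tag{5.2}
$$

The second relation and its mirror image show that the terms in which $\sigma$ acts on exactly one end of some edge vanish in the limit. The other two choices give equal contributions, by the substitution $e_l\to\sigma e_l$, and this cancels the factor $2^{-k}$. Since $2\gamma/\sqrt3=1/\pi$, each edge is replaced in the limit by an integration against $\frac1\pi\alpha''dA$ over $X$. For $k\ge3$ we obtain
$$
\lim_{N\to\infty}\Lambda_k=\frac{(-1)^{k-1}}{\pi^k}\int_{X^k}W_k\prod_{i=1}^k\alpha_i''(q_i)\,dA(q_i),\qquad
W_k=\sum_{\kappa}\prod_{i=1}^kS_a(q_i,q_{\kappa(i)}), \tag{5.3}
$$
where $\kappa$ runs over the $k$-cycles.

**Step 3.** *The case $k=2$.* We can write
$$
\Lambda_2(a;\alpha,\beta)=\sum_{e}\alpha(e)\,\mu_e(\beta),
$$
where $e=wb$ runs over the edges of $G_N$, and $\mu_e(\beta)$ is the derivative of $K_{a+t\beta}(w,b)K_{a+t\beta}^{-1}(b,w)$ at $t=0$. Adding the differential of an invariant function $\phi$ to a form multiplies the matrix on both sides by diagonal matrices. So $\mu_e(d\phi)=0$, and we may modify $\beta$ by a different exact form for each $e$.

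By a partition of unity, assume that $\alpha$ is supported in a small square together with its mirror image. The square is either disjoint from its image, or symmetric, with $\sigma(x,y)=(x,-y)$. Write $\beta=\beta_1dx+\beta_2dy$ there. For $p=(x_p,y_p)$ in the support of $\alpha$, put
$$
\phi_p(x,y)=\chi(x,y)\Big(\int_0^x\beta_1(s,y_p)\,ds+\int_0^y\beta_2(x_p,s)\,ds\Big),
$$
where $\chi$ is an invariant cutoff equal to $1$ near the support of $\alpha$. In the first case, extend $\phi_p$ to the mirror image by symmetry and set $\phi_{\sigma p}=\phi_p$. In the second case these symmetries hold already, because $\beta_1$ is even in $y$ and $\beta_2$ is odd.

The forms $\beta_p=\beta-d\phi_p$ belong to $\mathcal A$, depend smoothly on $p$, and vanish at $p$ and $\sigma p$. Replace $\mu_e(\beta)$ by $\mu_e(\beta_w)$. The term with $m=1$ in (5.1) becomes $O(\delta)$. In the term with $m=2$, the zero of $\beta_w$ reduces the singularity given by (4.3) from $r^{-2}$ to $r^{-1}$, which is integrable. Step 2 therefore applies, and
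$$
\lim_{N\to\infty}\Lambda_2=-\frac1{\pi^2}\iint\alpha''(p)\,\beta_p''(q)\,S_a(p,q)S_a(q,p)\,dA(q)\,dA(p). \tag{5.4}
$$

Now insert (4.1). We have $\frac1\pi\int\omega_j\alpha''dA=-\hat\alpha_j/2\pi i$ and $\hat\beta_p=\hat\beta$. So the theta term contributes $\partial_{\hat\alpha}\partial_{\hat\beta}\log\Theta(\hat a)$.

For the term containing $B$, write $\beta_p=du+*dv+\eta$, where $*dv=\beta^{\mathrm c}$. The form $\tau=d(u+iv)+\eta$ is closed and has vanishing $A$-periods. Since $*dv=-i\partial v+i\bar\partial v$, it satisfies
$$
\tau''=\beta_p'',\qquad \tau'=\beta_p'-2(\beta^{\mathrm c})'.
$$
Cut $X$ along the homology basis, remove a small disc about $p$, and apply Stokes' theorem to the product of $B(p,\cdot)$ with a primitive of $\tau$. The cuts contribute nothing, as both forms have vanishing $A$-periods. The small circle gives
$$
\frac1\pi\int_XB(p,q)\,\beta_p''(q)\,dA(q)=-\tau'(p)=2(\beta^{\mathrm c})'(p).
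$$
The contribution of $B$ to (5.4) is thus $\frac2\pi\int\alpha''(\beta^{\mathrm c})'dA$. On the other hand,
$$
Q(\alpha,\beta)=\frac1{2\pi}\int_X\alpha\wedge*\beta^{\mathrm c}=\frac1\pi\int_X\big(\alpha'(\beta^{\mathrm c})''+\alpha''(\beta^{\mathrm c})'\big)\,dA,
$$
and $\sigma$ exchanges the two terms on the right. This proves (3.3) for $k=2$.

**Step 4.** *The case $k\ge3$.* Fix distinct points $q_2,\dots,q_k\notin D$. Each $k$-cycle arises from a cycle on $\{2,\dots,k\}$ by inserting $1$ between two consecutive elements. By Theorem 5(3), the insertions immediately before and immediately after $i$ have opposite residues at $q_1=q_i$. Hence $W_k\,dq_1$ is a holomorphic differential on $X$.

Integrating first over $q_1$, we see that (5.3) depends on $\alpha_1$ only through $\hat\alpha_1$. By symmetry the same holds for every $\alpha_i$. To evaluate the limit we may therefore take $\alpha_3,\dots,\alpha_k\in\mathcal E$. In that case
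$$
\Lambda_k=\partial_{\alpha_3}\cdots\partial_{\alpha_k}\Lambda_2(a;\alpha_1,\alpha_2),
$$
the derivatives being taken in $a$. The functions $\Lambda_2$ are holomorphic in $a$ and converge locally uniformly, so their derivatives converge too. Thus (3.3) follows from Step 3. $\square$

## 6. Two auxiliary compactness lemmas, and an auxiliary sign computation

In the first two lemmas, $a_N\to a$ in $\mathcal E$.

**Lemma 7.** *Let $F_N$ be functions on the black vertices in a flat disc of $X^\circ$, with $\delta^2\sum|F_N|^2=O(1)$ and $L_{a_N}F_N=O(\delta)$. Then, along a subsequence,*
$$
F_N=\rho^c\varphi+\rho^{-c}\psi+o(1)
$$
*locally uniformly, with $\varphi$ and $\psi$ continuous. If $L_{a_N}F_N=0$, then $\varphi$ is $a$-holomorphic.*

*Proof.* After multiplying $F_N$ by the exponential of a primitive of $a_N$, we may assume that $a_N=0$. Let $\chi$ be a cutoff equal to $1$ on a smaller disc. We have
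$$
\chi F_N=\sum_wC(\cdot,w)\,L_0(\chi F_N)(w),\qquad L_0(\chi F_N)=\chi L_0F_N+Z_N,
$$
where $Z_N$ is supported within $O(\delta)$ of the support of $d\chi$. By the Cauchy–Schwarz inequality, $\delta\sum|Z_N|=O(1)$.

Insert (4.2). On compact subsets of the smaller disc we find $F_N=\rho^c\varphi_N+\rho^{-c}\psi_N+O(\delta\log N)$, where
$$
\varphi_N(b)=\gamma\sum_w\frac{d_w\,\chi(w)L_0F_N(w)}{b-w}+\gamma\sum_w\frac{d_w\,Z_N(w)}{b-w},
$$
and $\psi_N$ is the analogous sum with conjugate kernels. The numerators in the first sum are $O(\delta^2)$. So this sum is bounded, with modulus of continuity $O(r\log(1/r))$ on the black vertices. The second sum is holomorphic in $b$ and locally bounded. Both assertions follow from the Arzelà–Ascoli theorem. $\square$

**Lemma 8.** *Let $U$ be a nonempty open set, relatively compact in $X^\circ$, that contains the supports of the forms in $\mathcal E$. Let $F_N$ be odd functions on $H_N$ such that $\delta^2\sum_U|F_N|^2=O(1)$, and such that $L_{a_N}F_N$ is $O(\delta)$ and supported in $U$. Then, along a subsequence, $F_N\rightsquigarrow\varphi$ on $X^\circ$, with $\varphi\in H^1(X)$.*

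*Proof.* For a side in $X_N$, denote its tail by $x$, its head by $y$, and the centers of the two adjacent cells by $f,f'$. For any $F$, summation over all sides gives
$$
\sum|F(x)+F(f)+F(f')|^2=\sum|F(y)+F(f)+F(f')|^2. \tag{6.1}
$$
To see this, expand the squares. Every corner is the tail and the head of equally many sides. Moreover, the tails of the three sides of a cell are its three corners, and so are the heads. (The identity is a form of the black and white factorizations of Dynnikov and Novikov [11].)

The left side of (6.1) is $\sum|L_0F|^2$. Taking the difference of the two expressions, we get
$$
\sum|F(x)-F(y)|^2\le4\sum|L_0F|^2.
$$
If $f_1,f_2$ are the centers of two cells adjacent to a third one, then $F(f_1)-F(f_2)$ is the difference of two values of $L_0F$, corrected by the increment of $F$ along a side. Altogether,
$$
\sum_{b,b'}|F(b)-F(b')|^2\le\text{const}\cdot\sum|L_0F|^2, \tag{6.2}
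$$
where $b,b'$ run over nearest neighbors within each of the three sublattices $c=0,1,2$.

Our hypotheses imply $\sum|L_0F_N|^2=O(1)$. By (6.2) and the discrete Poincaré inequality, $\delta^2\sum|F_N|^2$ is bounded on each compact subset of the connected set $X^\circ$. Lemma 7 gives limits $\varphi,\psi$ on $X^\circ$, and oddness gives $\psi=-\varphi\circ\sigma$.

By (6.2) and lower semicontinuity, $\varphi$ has finite Dirichlet integral. This property is conformally invariant, and isolated points are removable for it. So $\varphi$ is locally in $H^1$ away from the fixed curves of $\sigma$, and up to these curves on either side.

It remains to compare the traces from the two sides. Interpolate the values of $F_N$ at the corners linearly over the cells. The result vanishes on $\partial\Sigma_N$, so it extends by zero to a continuous function $u_N$ on $X$. The $u_N$ vanish on the fixed curves and have bounded Dirichlet integrals. Therefore their limit $\varphi-\varphi\circ\sigma$ has zero trace there. As $\sigma$ exchanges the two sides, the two traces of $\varphi$ agree, and $\varphi\in H^1(X)$. $\square$

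The signs in (3.1) could be computed from the theory in [21][8]. We need only the following fact, which has a short direct proof.

**Lemma 9.** *If $[M]=[M']$, then $\varepsilon(M)=\varepsilon(M')$.*

*Proof.* The cycle $M-M'$ consists of $m$ disjoint simple closed curves in the interior of $\Sigma_N$. Let $2l$ be their total number of edges. Then
$$
\varepsilon(M)\varepsilon(M')=(-1)^{l-m}\prod_es(e), \tag{6.3}
$$
where the product runs over these edges.

By hypothesis, $M-M'$ bounds an integer $2$-chain in $\Sigma_N$. On each component of the complement of the curves, this chain has constant multiplicity up to sign. Where the multiplicity is nonzero, the chain determines an orientation. The multiplicity is zero on the components that meet $\partial\Sigma_N$, and its parity changes across each curve. So the closure $Y$ of the union of the components of odd multiplicity is an *orientable* surface with exactly $m$ boundary curves. In particular, its Euler characteristic is congruent to $m$ modulo $2$.

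The surface $Y$ avoids $\partial\Sigma_N$. It also avoids each $w_j$, because $w_j$ is joined to $\partial\Sigma_N$ by an edge that meets no curve. Hence $Y$ is a union of hexagons, all of whose vertices belong to $G_N$. A hexagon lifts to $X_N$, so the product of the signs $s(e)$ around it is $1$. The product in (6.3) therefore equals $1$.

Suppose that $Y$ has $j$ hexagons and $v$ interior vertices. Then it has $3j-l$ interior edges, and its Euler characteristic is $v+l-2j$. The interior vertices are matched among themselves, so $v$ is even. Thus $l\equiv m\pmod2$. $\square$

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Fix $a_0\in\mathcal E'$. For large $N$ we have $\det K_{a_0}\ne0$, so $G_N$ has perfect matchings. For $\beta\in\mathcal A$ put
$$
\Psi(\beta)=e^{Q(\beta,\beta)/2}\,\Theta(\hat\beta),\qquad
\Psi_N(\beta)=c_N\,e^{-\ell_N(\beta)}\det K_\beta .
$$
The constant $c_N$ and the linear functional $\ell_N$ are chosen so that $\Psi_N$ and $\Psi$ agree to first order at $a_0$.

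Note that $Q(a,\cdot)=0$ for $a\in\mathcal E$. So Theorem 4 says that the logarithmic derivatives of $\Psi_N$ of order at least two converge to those of $\Psi$, locally uniformly on $\mathcal E'$. Integrating along paths in $\mathcal E'$ that start at $a_0$, we obtain the same for the first logarithmic derivatives, and then for $\Psi_N$ itself. Hence, for every $k\ge0$,
$$
\partial_t^k\Psi_N(a+t\alpha)\big|_{t=0}\longrightarrow\partial_t^k\Psi(a+t\alpha)\big|_{t=0} \tag{7.1}
$$
locally uniformly in $a\in\mathcal E'$.

Both sides of (7.1) are entire in $a$. Each point of $\mathcal E$ is the center of a disc, in a complex line, whose boundary lies in $\mathcal E'$. By the maximum principle on this disc and the nearby parallel ones, (7.1) holds locally uniformly on all of $\mathcal E$.

Choose any origin for the classes. There is a vector $m_N\in\mathbb C^g$ such that
$$
J_M(a)-\ell_N(a)=([M]+m_N)\cdot\hat a\qquad\text{for all }M\text{ and all }a\in\mathcal E.
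$$
Increasing $\hat a_j$ by $2\pi i$ multiplies $\Psi_N(a)$ by $e^{2\pi i(m_N)_j}$ and leaves $\Psi(a)$ unchanged. So $m_N$ is within $o(1)$ of an integer vector. We absorb this integer vector into the origin, and the remainder into $\ell_N$. The latter change multiplies $\Psi_N(\beta)$ by $e^{o(1)\cdot\hat\beta}$ and does not affect (7.1). Thus we may assume that $m_N=0$. None of these choices depends on $\alpha$.

Put $\xi_M=J_M(\alpha)-\ell_N(\alpha)$. By Lemma 9, all matchings of class $n$ have the same sign $\varepsilon_N(n)$. In view of (3.1) and (3.2), relation (7.1) reads
$$
\sum_ne^{n\cdot\hat a}\,c_N\varepsilon_N(n)\sum_{[M]=n}\xi_M^k\ \longrightarrow\ \sum_ne^{n\cdot\hat a}\,\theta_n\,\mathbb E(\Gamma+n\cdot\hat\alpha)^k .
$$
These are Laurent series in the variables $e^{\hat a_j}$, and the convergence is locally uniform on $(\mathbb C^*)^g$. Cauchy's formula gives
$$
c_N\,\varepsilon_N(n)\sum_{[M]=n}\xi_M^k\ \longrightarrow\ \theta_n\,\mathbb E(\Gamma+n\cdot\hat\alpha)^k. \tag{7.2}
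$$
It also shows that, for fixed $k$, the left side is $O(e^{-|n|})$ uniformly in $N$.

Take $k=0$ in (7.2), pass to absolute values, and sum over $n$ by dominated convergence. We find that
$$
\mathbb P([M]=n)\longrightarrow|\theta_n|\Big/\sum_m|\theta_m|,
$$
which is the law (2.1).

Next, divide (7.2) by its case $k=0$. The constant and the sign cancel, leaving
$$
\mathbb E\big(\xi_M^k\,\big|\,[M]=n\big)\longrightarrow\mathbb E(\Gamma+n\cdot\hat\alpha)^k .
$$
The case $k=1$ shows that the deterministic number $\operatorname{Im}\xi_M$ tends to zero. A normal law is determined by its moments, so the conditional assertion of the theorem follows.

Finally, the bound $O(e^{-|n|})$ allows us to sum over $n$ against any polynomial in $n$. Hence $([M],\xi_M)$ converges to $(\nu,\Gamma+\nu\cdot\hat\alpha)$, in distribution and with all moments. Subtracting the mean of the second coordinate gives (2.3). $\square$

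*Proof of Theorem 2.* The function $h_M$ is odd, and the kernel in (2.4) is odd in each variable. So we may assume that $f$ is odd. Then the $2$-form $f\,dA$ is invariant under $\sigma$ and has integral zero. As $X^\circ\setminus D$ is connected, it has a primitive with compact support there. Averaging over $\sigma$, we get $f\,dA=d\alpha$ with a real $\alpha\in\mathcal A$. By Stokes' theorem,
$$
\int h_Mf\,dA=2\big(J_M(\alpha)-J_{M'}(\alpha)\big).
$$
Theorem 1 therefore gives a normal limit of variance $4Q(\alpha,\alpha)$.

Write $\alpha^{\mathrm c}=*dv$. Since $\alpha^{\mathrm c}$ is invariant and $\sigma$ is anticonformal, $v$ may be taken odd, and then it vanishes on the fixed curves. Moreover $d*dv=f\,dA$. Hence $v=-\int\mathcal G(\cdot,q)f(q)\,dA(q)$, and
$$
4Q(\alpha,\alpha)=\frac2\pi\int_Xdv\wedge*dv=\frac2\pi\iint\mathcal G(p,q)f(p)f(q)\,dA(p)\,dA(q).
$$
For odd $f$ this equals (2.4). $\square$

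*Proof of Corollary 3.* The model strip is the quotient of $\{0\le\operatorname{Im}z\le1\}$ by $z\mapsto\bar z+\ell+i$. Its double is $\mathbb C/(2i\mathbb Z+(\ell+i)\mathbb Z)$, with $\sigma z=\bar z$. Take $A_1=-2i$ and $B_1=\ell+i$, so that $\Omega=-\frac12+\frac{i\ell}2$. Since $D=0$, we may take $\zeta=(1+\Omega)/2$, the zero of $\theta$. The weight in (2.1) is then $e^{-\pi\ell(n^2+n)/2}$, which is proportional to $e^{-\pi\ell(n+1/2)^2/2}$. $\square$
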